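\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{example}{Example}[section]}
\numberwithin{equation}{section}

\newcommand{\Abb}{\mathbb A}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Gbb}{\mathbb G}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\cC}{\mathscr C}
\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathscr R}
\newcommand{\cU}{\mathscr U}
\newcommand{\cX}{\mathscr X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}

\title{Limits of plane curves on degenerations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

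\begin{document}

\begin{abstract}
Aluffi and Faber classified the limits of the projective translates of a
complex plane curve. In their limits the ambient surface remains a plane.
We extend the classification to all degenerations of the plane with quotient
singularities, for an arbitrary curve. Each singular surface carries a
distinguished pencil. Limits that are not unions of members of the pencil
occur only along the Fibonacci branch of the Markov tree. They are finite in
number on each surface, and we give their equations. The remaining limits are
obtained by taking sections of limits on simpler surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we find the limits of a fixed complex plane curve $\cC$,
possibly singular, reducible or nonreduced, when the plane is allowed to
degenerate with it.

Our starting point is the main theorem of Aluffi and Faber
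\cite[Theorems~1.1 and~2.5]{AF}. It places every limit of projective
translates of $\cC$ in the orbit closure of a star of lines, or of a curve of
one of five types. These come from the linear components (I), nonlinear
components (II), tangent cones (III), Newton polygons (IV) and Puiseux
expansions (V) of $\cC$. The theorem thus describes the ways to complete the
constant family $(\Pbb^2,\cC)$ over a punctured disc, {\em under the hypothesis
that the special surface is again a plane.} This hypothesis fails in Hacking's
moduli spaces of plane curves \cite{Hac}, and Aluffi and Faber suggest
comparing the two settings. We allow the special surface to be any normal
surface with quotient singularities.

The surfaces that can occur are the {\em Manetti surfaces.} They are the
partial smoothings of the planes $\Pbb(a^2,b^2,c^2)$, where
$a^2+b^2+c^2=3abc$ \cite{Man,HP}. We call those arising from triples with $a=1$
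{\em Fibonacci surfaces.} They form a chain
\[
\Pbb^2,\quad \Pbb(1,1,4),\quad \Pbb(1,4,25),\quad X_{13/2},\quad
\Pbb(1,25,169),\quad X_{34/5},\quad\dots
\]
of compactifications of an affine plane with coordinates $u,w$. Every singular
Manetti surface has a distinguished pencil, its {\em ruling;} on a Fibonacci
surface it is given by $u$. A {\em star} is a curve supported on members of the
ruling.

The main theorem (Theorem~\ref{mainmain}) lists the limits on every singular
Manetti surface, stars included. Here is a shorter version.

\begin{theorem}\label{main}
Let $D$ be a limit of a plane curve $\cC$ on a singular Manetti surface $X$.
Either $D$ is a star, or $X$ is a Fibonacci surface and $D$ is determined by
one of the following features of $\cC$:
\begin{itemize}
\item[I$'$:] a component that is a nonsingular conic;
\item[IV$'$:] a Newton polygon relative to a conic, or to a branch of a nodal
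cubic;
\item[V$'$:] the Puiseux expansions at a point, together with two projective
differential invariants of one of the branches.
\end{itemize}
On each surface there are, up to isomorphism, finitely many limits that are
not stars.
\end{theorem}

The numbering matches that of \cite{AF}. A limit of type I$'$ is the union of a
section and a star on $\Pbb(1,1,4)$. In types IV$'$ and V$'$ the limits have
equations
\[
u^iw^j\prod_l(w^b+\rho_lu^c)=0,\qquad\text{respectively}\qquad
\prod_i(w-\eta u^7-c_i)=0 .
\]
Type V$'$ continues the quadritangent conics of \cite{AF}, with two
differences. A single singular point of $\cC$ can now give infinitely many
components of the boundary of the orbit. Also, the term $u^7$ gives components
with additive stabilizer even when $\cC$ is nonsingular.

The proof runs as follows. Deformation theory shows that every degeneration to
a Fibonacci surface is given by a substitution
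\[
(x,y,z)=\alpha(t)\cdot(1,\;u,\;u^2+\eps^3u^5+\eps^{\tau-2}w),
\qquad 2\le\tau<\tfrac{7+3\sqrt5}2 .
\]
Differentiating with respect to $t$ gives a vector field on the special surface
that preserves the limit. It is either semisimple, which leads to types I$'$
and IV$'$, or nilpotent, which leads to type V$'$. On the other Manetti
surfaces it is always tangent to the ruling. There we identify the limits by
descending the Markov tree.

\begin{example}\label{exone}
Let $\cC$ be nonsingular, of degree at least $3$. Apart from stars, its limits
on singular surfaces are exactly the following (see Example~\ref{smooth}).
On $\Pbb(1,1,4)$ they are $w=0$ and the curves $w=u^n$, where $n\ge5$ is the
order of contact of $\cC$ with its osculating conic at a point that is not a
flex. On each later surface of the chain they are $w=0$ and $w=u^7$. The last
limit is due to the sextactic points of $\cC$.
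\end{example}

The full statement is in \S\ref{prelim}, and the proof occupies
\S\S\ref{key}--\ref{stars}. In \S\ref{boundary} we draw consequences for
boundaries of orbits. The appendix constructs the Fibonacci degenerations.

\smallskip
The $\Gbb_m$-equivariant degenerations of the plane itself are known. They were
classified by Liu, Xu and Zhuang \cite[\S6]{LXZ} and by Ascher et al.\
\cite[Appendix~A]{ABB}, and their special fibres are the Fibonacci surfaces;
see also \cite{Pen}. The underlying valuations were studied in \cite{DHK,CFK},
using the cuspidal curves of \cite{Ore}. We reprove what we need from these
works in explicit coordinates, and claim no novelty for it. Particular limits
of type IV$'$ occur at the walls of the K-moduli spaces in \cite{ADL}. Our
contribution is the treatment of all degenerations, equivariant or not, and the
resulting list of limits for every curve.

For $X=\Pbb^2$ we rely on \cite{AF}. We do not treat the surfaces in \cite{Hac}
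that are nonnormal or have an elliptic singularity.

\section{Description of the limits}\label{prelim}

\subsection{Degenerations and limits}\label{setup}
Let $K=\bigcup_k\Cbb((t^{1/k}))$, with valuation $v$, valuation ring $\cO$ and
maximal ideal $\fm$. The {\em Gauss valuation} of a polynomial over $K$ is the
least valuation of its coefficients. Its {\em dominant term} is the coefficient
of the corresponding power of $t$. Let $F(x,y,z)$ be an equation of $\cC$, of
degree $d$.

A {\em degeneration} is a flat projective family $\cX$ over some
$\Cbb[[t^{1/k}]]$, together with an isomorphism of its generic fibre with
$\Pbb^2$, whose special fibre $X$ is normal with quotient singularities. The
closure of the constant curve $\cC$ cuts out a divisor $D$ on $X$. The pair
$(X,D)$, taken up to isomorphism, is a {\em limit} of $\cC$. Base changes and
changes of parameter do not affect it. For $X=\Pbb^2$ we get $\cC$ itself and
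the limits considered in \cite{AF}.

The divisor $-K_\cX$ is $\Qbb$-Cartier and ample \cite{Man,HP}. It equals $3H$,
where $H$ is the class of a line. For $n$ sufficiently divisible we put
\[
\cR=\bigoplus_{n|j}H^0(\cX,jH)\subset K[x,y,z],\qquad
R(X)=\bigoplus_{n|j}H^0(X,jH).
\]
The second ring is the reduction of the first. The order of vanishing along $X$
is a valuation of $K(\Pbb^2)$ extending $v$, and it determines $\cX=\Proj\cR$.

Every singular point $P$ of $X$ has the form $(\xi_1\xi_2=\xi_3^m)/\mu_m$, where
$m$ is its index. Its versal $\Qbb$-Gorenstein deformation is
$\xi_1\xi_2=\xi_3^m+s$ \cite[\S2]{HP}. A degeneration thus has an {\em order}
$e_P=v(s)>0$ at $P$.

\subsection{Fibonacci surfaces}\label{fib}
For a Markov triple $(a,b,c)$ put $c'=3ab-c=(a^2+b^2)/c$, and let
\begin{equation}\label{Yab}
Y_{ab}=\{y_1y_2=y_3^c+y_4^{c'}\}\subset\Pbb(a^2,b^2,c',c).
\end{equation}
This familiar surface (cf.~\cite{HKW}) is $\Pbb(a^2,b^2,c^2)$ with its point of
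index $c$ smoothed; see \S\ref{versal}.

Define $m_0=m_1=1$ and $m_{k-1}+m_{k+1}=3m_k$. The Markov triples containing
$1$ are the $(1,m_k,m_{k+1})$, and $m_{k-1}m_{k+1}=m_k^2+1$. The reduced
fractions
\[
\tau_k=m_{k+1}/m_{k-1}\quad(k\ge1):\qquad
2,\ 5,\ \tfrac{13}2,\ \tfrac{34}5,\ \dots
\]
increase to $\tau_\infty=(7+3\sqrt5)/2<7$. For rational
$\tau\in[2,\tau_\infty)$ we define a surface $X_\tau$ with a chart $\Abb^2$.
\begin{itemize}
\item If $\tau_k<\tau<\tau_{k+1}$, then $X_\tau=\Pbb(1,m_k^2,m_{k+1}^2)$, with
chart $(1:u:w)$. Here $H$ has weighted degree $m_km_{k+1}$.
\item If $\tau=\tau_k$, then $X_\tau$ is the surface \eqref{Yab} for the triple
$(1,m_k,m_{k+1})$, with chart $y_1=1$, $y_3=u$, $y_4=w$. Here $H$ has weighted
degree $m_k$.
\end{itemize}
Thus $X_2\cong\Pbb^2$, and $X_5\cong\Pbb(1,1,4)$ via $(u,w)\mapsto(u,w+u^5)$.

The complement of the chart is irreducible, so a divisor of class $dH$ is
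determined by its affine equation $G(u,w)$. For $\tau>2$ it is a star when $G$
does not involve $w$.

A {\em germ of level $\tau$} is a substitution
\begin{equation}\label{germ}
\psi(u,w)=\alpha\cdot(1,\;u,\;u^2+\eps^3u^5+\delta w),
\qquad \delta=\eps^{\tau-2},
\end{equation}
with $\alpha\in\GL_3(K)$ and $0\ne\eps\in\fm$. It identifies $K(\Pbb^2)$ with
$K(u,w)$. The following is proved in \S\ref{appendix}.

\begin{prop}\label{standard}
For a germ $\psi$ of level $\tau$, the Gauss valuation in $u,w$ is the
valuation of a degeneration with special fibre $X_\tau$. The functions $u,w$
reduce to the coordinates of the chart, and the limit of $\cC$ is defined by
the dominant term of $F\circ\psi$.
\end{prop}

We say that this degeneration and this limit have level $\tau$. For $2<\tau<5$
the term $\eps^3u^5$ has no effect. Dropping it, we obtain the {\em conic
germs} $\alpha\cdot(1,u,u^2+\delta w)$, $0\neq\delta\in\fm$, with special fibre
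$\Pbb(1,1,4)$.

\subsection{Marker germs}\label{germlist}
Borrowing a term from \cite{AF}, we call the following {\em marker germs.}

{\bf Type I$'$.} Suppose that $\cC$ contains a nonsingular conic with
multiplicity $S$. In suitable coordinates $F=(xz-y^2)^SF_1$. The conic germ
$(1,u,u^2+tw)$ gives the limit $w^SF_1(1,u,u^2)=0$ on $\Pbb(1,1,4)$.

{\bf Type IV$'$.} Choose coordinates with $(1:0:0)\in\cC$. Choose a polynomial
$g$ and a rational number $\lambda=c/b$ such that either
\[
g(y)=y^2,\quad\lambda>2,\qquad\text{or}\qquad
g(y)=y^2+y^5,\quad5<\lambda<\tau_\infty .
\]
The substitution $(1,\,tu,\,g(tu)+t^\lambda w)$ is a conic germ in the first
case, and a germ of level $\lambda$ in the second. The limit is defined by the
initial form of $F(1,u,g(u)+w)$ for the weights $(1,\lambda)$. It is read off a
vertex or side of the Newton polygon, and has the form
\[
u^iw^j\prod_l(w^b+\rho_lu^c).
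\]
It is a star unless some formal branch $z=f(y)$ of $\cC$ agrees with $g$ modulo
$y^\lambda$.

{\bf Type V$'$.} Choose a point $p=(1:0:0)$ of $\cC$, with $y=0$ not in the
tangent cone. Choose a formal branch
$z=f(y)=\gamma_{\lambda_0}y^{\lambda_0}+\cdots$ at $p$, with $\lambda_0>1$ and
$\gamma_{\lambda_0}\neq0$. Choose rational numbers $\beta>0$ and $C$ such that
\[
\kappa:=C-\lambda_0-2\beta>0 .
\]
Consider the Gauss valuation in $U,W$ defined by
\begin{equation}\label{tube}
x=1,\qquad y=t+t^{1+\beta}U,\qquad z=f(y)+t^CW .
\end{equation}
If the choice is {\em admissible,} this is the valuation of a germ, and the
limit is
\begin{equation}\label{Vlimit}
\prod_{i=1}^S\bigl(w-\eta u^7-\zeta\gamma_C^{(i)}\bigr)=0 .
\end{equation}
The product runs over the formal branches that agree with $f$ modulo $y^C$, and
$\gamma_C^{(i)}$ are their coefficients of $y^C$. Admissibility, the level, and
the constants $\eta,\zeta$ are defined next. The borderline case $\kappa=0$ is
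the relation imposed on germs of type~V in \cite{AF}.

\subsection{Details for type V$'$ and for the other surfaces}\label{details}
{\em Type V$\,'$.} Expand the branch about the moving point $y=t$:
\[
\varphi(Y)=\frac{f(t+tY)-f(t)-tf'(t)Y}{t^2f''(t)/2}
=Y^2+a_3Y^3+a_4Y^4+\cdots\in\cO[[Y]].
\]
Suppose that the branch does not lie on a conic. A transformation
$(x,y,z)\mapsto(x+r_1y+r_2z,\,y+r_3z,\,z)$ over $K$ then brings $Z=\varphi(Y)$
to Halphen's normal form \cite{Hal}
\begin{equation}\label{halphen}
Z=Y^2+AY^5+BY^7+O(Y^8),\qquad A\ne0 ;
\end{equation}
see \S\ref{frames}. Put $\mu=v(A)$, $\mu'=v(B)$ and
\begin{equation}\label{level}
\tau=2+\frac{3\kappa}{\mu+3\beta}.
\end{equation}
The choice is admissible if
\[
\tau<\tau_\infty\qquad\text{and}\qquad\kappa\le\mu'+5\beta .
\]
The germ then has level $\tau$, with $\eps=A^{1/3}t^\beta$, so that
$v(\delta)=\kappa$. The constants $\eta$ and $\zeta$ are the values at $t=0$ of
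\[
Bt^{5\beta}/\delta\qquad\text{and}\qquad 2t^{C-2-2\beta}/(f''(t)\delta).
\]
Thus $\zeta\ne0$, and $\eta\ne0$ exactly when $\kappa=\mu'+5\beta$.

If the branch lies on a conic, every choice is admissible. The germ is then a
conic germ with $\delta=t^\kappa$, and $\eta=0$.

\smallskip
{\em The other surfaces.} A Manetti surface $X$ that is not a Fibonacci surface
arises from some $\Pbb(a^2,b^2,c^2)$ with $2\le a<b<c$, by smoothing a subset
of the points of index $a$ and $b$ (\S\ref{versal}). Fix such a presentation.
The projection to $\Pbb(a^2,b^2)$ deforms to the ruling
$\pi:X\dashrightarrow\Pbb(a^2,b^2)\cong\Pbb^1$ (\S\ref{others}). We call the
two coordinate points of the base, and the members over them, {\em special.}

We attach to $X$ a set $I_X$ of levels. Start with rational numbers
$e_a,e_b,e_c$, positive at the points that remain singular and zero at the
others. Apply the step
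\begin{equation}\label{step}
(a,b,c;\ e_a,e_b,e_c)\longmapsto
\Bigl(a,b,c';\ e_a+\frac{a}{c'}e_c,\ e_b+\frac b{c'}e_c,\ 0\Bigr)
\end{equation}
and put the new triple in increasing order. Repeat until the result has the
form $(1,m_k,m_{k+1};\,0,e,e')$. Define $\tau\in(\tau_k,\tau_{k+1})$ by
\begin{equation}\label{ratio}
e:e'=(m_{k+2}-\tau m_k):(\tau m_{k-1}-m_{k+1}).
\end{equation}
Then $I_X$ is the set of all $\tau$ so obtained. For example, if $X$ has a
single singular point, of index $29$, then $I_X=\{25/4\}$.

For $\tau\in I_X$ let $\Sigma\subset X_\tau$ be the closure of the hyperbola
$uw=1$. Its two points at infinity are the singular points of $X_\tau$.

\subsection{The main theorem}\label{statement}

\begin{theorem}[Main theorem]\label{mainmain}
Let $\cC$ be an arbitrary complex plane curve of degree $d$.
\begin{enumerate}
\item[(a)] Every limit of $\cC$ on a singular Fibonacci surface is given by a
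germ. Stars aside, these limits are exactly the limits along the marker germs of
types I$\,'$, IV$\,'$ and V$\,'$. Those of a given level $\tau>5$ are exactly
the limits along the marker germs of that level.
\item[(b)] The stars that are limits of level $\tau>2$ are exactly the curves
$G(u,0)=0$, with $G$ as follows. The curve $G(u,w)=0$ on $X_\sigma$ is
isomorphic to a limit of some level $\sigma\in[2,\tau)$, it does not contain
$w=0$, and either $\sigma=2$ or it is not a star.
\item[(c)] On a Manetti surface $X$ that is not a Fibonacci surface, every limit
is a star. There is a $\Qbb$-divisor $\Theta$, supported on the two special
members and independent of $\cC$, such that every limit has the form
\[
D=\pi^*(D_0|_\Sigma)+d\,\Theta .
\]
Here $D_0\subset X_\tau$ is isomorphic to a limit of level $\tau\in I_X$, and
the base of $\pi$ is identified with $\Sigma$ so that the special points are
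the points at infinity. Conversely, every such $D_0$ gives a limit on $X$, for
a suitable identification of this kind.
\end{enumerate}
\end{theorem}

The curves $G$ in (b) are listed by (a) and by \cite{AF}. The curves $D_0$ in
(c) are listed by (a) and (b). Part (c) describes a star through the tuple that
it reproduces projectively, that is, up to rescaling the coordinate on the base.

Part (a) follows from Propositions~\ref{togerms}, \ref{equivariant},
\ref{Vforward} and~\ref{Vconverse}. Parts (b) and (c) are proved in
\S\ref{stars}. Together with Corollary~\ref{finite}, the theorem implies
Theorem~\ref{main}.

\subsection{Two examples}
We use here that $\mu'\ge\mu\ge0$, and the formulas for $A$ and $B$, all from
\S\ref{frames}. Since $A=a_5-3a_3a_4+2a_3^3$, the constant term of $A$ is a
nonzero multiple of $(\lambda_0-2)(\lambda_0+1)(2\lambda_0-1)$. Hence $\mu=0$
if $\lambda_0\ne2$.

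\begin{example}\label{smooth}
Let $\cC$ be nonsingular of degree $d\ge3$. Stars aside, type IV$'$ gives curves
$w=\rho u^\lambda$, with $\lambda$ an integer if $\rho\ne0$. An automorphism
removes the term $\rho u^\lambda$, unless $g=y^2$ is the osculating conic and
$\lambda\ge5$ is its order of contact. Type V$'$ gives $w=\eta u^7$. A choice
with $\eta\ne0$ exists at level $\tau$ exactly when
\[
(7-\tau)\beta=(\tau-2)\mu/3-\mu'
\]
has a solution $\beta>0$. There is none at a flex, where $\mu=0$. There is none
at a point of contact $5$ with the osculating conic, where $\mu=3$ and
$\mu'\ge5$.

At a sextactic point we may take $f=y^2+\gamma y^n+\cdots$ with $n\ge6$ and
$\gamma\neq0$. The leading terms of $A$ and $B$ are
\[
\gamma t^{n-2}\tbinom n5,\qquad
\gamma t^{n-2}\Bigl(\tbinom n7-\tbinom n6^2\big/\tbinom n5\Bigr)\ne0 .
\]
So $\mu=\mu'=n-2$, and there is a solution exactly when $\tau>5$.

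Sextactic points exist. Indeed, $A\,(dt/t)^3$ is Halphen's cubic differential on
$\cC$. Its divisor has nonnegative degree and it has poles at the flexes, so it
has zeros. This proves the assertions of Example~\ref{exone}.
\end{example}

\begin{example}\label{twocubics}
Let $\cC$ be the union of the cubics $x^2z=y^3$ and $x^2z=y^3+z^3$. Its branches
at $(1:0:0)$ are $z=y^3$ and $z=y^3+y^9+\cdots$. Take $C=9$. Then $\mu=0$ and
$\tau=6/\beta$, and every choice with $2<\tau<\tau_\infty$ is admissible, with
$\eta=0$. Hence $w(w-1)=0$ is a limit on every singular $X_\tau$. The borderline
value $\beta=3$ gives the pair of quadritangent conics predicted by \cite{AF}.
\end{example}

\section{Proof of the main theorem: reduction to germs, and types I$'$ and
IV$'$}\label{key}

\subsection{Versal families}\label{versal}
Suppose that a torus acts on a Manetti surface, and let $P$ be a singular point
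of index $m$. Let $\chi_P$ be the character of $\xi_3^m$, in the notation of
\S\ref{setup}. It is also the character on the fibre of $\omega^{[m]}$ at $P$.
In an equivariant deformation, the parameter $s$ is an eigenfunction with
character $\chi_P$.

Let $\Pbb=\Pbb(a^2,b^2,c^2)$, with coordinates $x_a,x_b,x_c$ and
two-dimensional torus $T$. Then
\begin{equation}\label{chi}
\chi_c=(x_ax_bx_c)^c\,x_c^{-3ab},
\end{equation}
and similarly for $a$ and $b$. Any two of these characters are independent, and
the Markov equation gives
\begin{equation}\label{relation}
\chi_a^a\chi_b^b\chi_c^c=1 .
\end{equation}
Let $V$ be the affine space with a coordinate $s_i$ of character $\chi_i$ for
each singular point of $\Pbb$. If there are three such points, we extend
scalars from $\Cbb[q]$ to $\Cbb[[q]]$, where $q=s_a^as_b^bs_c^c$. The
$\Cbb$-points of $V$ are then those with $q=0$.

\begin{prop}\label{family}
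There is a $T$-equivariant $\Qbb$-Gorenstein family $\cU\to V$ with
$\cU_0=\Pbb$, in which the $s_i$ are the smoothing parameters, and with the
following property. Let $s$ be a $\Cbb$-point of $V$. A $\Qbb$-Gorenstein family
over $\Cbb[[t]]$ whose special fibre is identified with $\cU_s$ is the
pull-back of $\cU$ along an arc through $s$, compatibly with the
identification. If a torus acts on the family, scaling $t$ and acting on $\cU_s$
through the stabilizer of $s$ in $T$, then the arc and the isomorphism can be
chosen equivariant.
\end{prop}

\begin{proof}
By \cite[\S1 and \S3]{HP}, $\Pbb$ has no locally trivial deformations and no
local-to-global obstructions. So its miniversal $\Qbb$-Gorenstein deformation
space is the product of the one-dimensional local ones.

Let $\mathscr M$ be the algebraic stack of $\Qbb$-Gorenstein families of Manetti
surfaces (cf.~\cite[\S3]{Hac}); it has affine stabilizers. We apply
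\cite[Theorem~1.1]{AHR} to $T\subset\Aut\Pbb$. It gives an affine $T$-scheme
$V'$ with a fixed point, and a smooth morphism $[V'/T]\to\mathscr M$ that is
miniversal at that point. Eigenfunctions cutting out the divisors along which
the singular points persist define an equivariant map from $V'$ to affine space,
\'etale at the fixed point. By Luna's fundamental lemma \cite{Lun}, this map
becomes an isomorphism after completing the rings of invariants. This gives
$\cU$.

Smoothness lets us lift a given family order by order. A torus has no higher
cohomology, so in the equivariant case each lift can be chosen invariant.
\end{proof}

The functions $(y_1,y_2,y_3,y_4)=(x_a^c,x_b^c,x_ax_b,x_c)$ embed $\Pbb$ as the
fibre $s_c=0$ of the $T$-equivariant family
\begin{equation}\label{axis}
y_1y_2=y_3^c+s_cy_4^{c'} .
\end{equation}
This family is versal at the point of index $c$ and locally trivial at the other
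two. Hence it is the restriction of $\cU$ to the $s_c$-axis, and the fibre over
$s_c=1$ is $Y_{ab}$.

By \cite[Corollary~1.2]{HP}, the special fibre $X$ of a degeneration is a
$\Qbb$-Gorenstein deformation of some $\Pbb$. Suppose that $X$ is singular. Since
$T$ is transitive on each coordinate stratum of dimension at most two, we have
$X\cong\cU_s$ with all $s_i\in\{0,1\}$. Choose $a\le b\le c$ with $c$ minimal.
Then $s_c=0$. Otherwise $X$ would be a deformation of $Y_{ab}$, hence of
$\Pbb(a^2,b^2,c'^2)$, and $c'\le b<c$. If $a=1$, then $X$ is one of the
$X_\tau$. If $a\ge2$, we have the presentation used in \S\ref{details}.

\subsection{Reduction to germs}
On $\Pbb(1,m_k^2,m_{k+1}^2)$, the characters \eqref{chi} at the points of index
$m_k$ and $m_{k+1}$ are $w^{m_k}/u^{m_{k+2}}$ and $u^{m_{k+1}}/w^{m_{k-1}}$.
Suppose that $\Gbb_m$ acts on a degeneration to this surface, with weights
$1,-i,-j$ on $t,u,w$. Its orders are then
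\begin{equation}\label{orders}
im_{k+2}-jm_k,\qquad jm_{k-1}-im_{k+1};
\end{equation}
the first is absent if $k=1$. This applies to the germ
$(1,tu,t^2u^2+t^5u^5+t^\tau w)$. Orders do not depend on $\alpha$, and are
proportional to $v(\eps)$. So when there are two singular points, the orders of
any germ of level $\tau$ have the ratio \eqref{ratio}.

\begin{prop}\label{togerms}
Let $\cX$ be a degeneration whose special fibre is identified with $X_\sigma$,
$\sigma>2$. Then $\cX$ is given by a germ of some level $\tau$ with
$X_\tau=X_\sigma$, and the coordinates $u,w$ of the germ agree with the given
ones up to scaling. If $\sigma\le5$ we may take $\tau=\sigma$. If $\sigma>5$,
then $\tau$ is unique.
\end{prop}

\begin{proof}
Let $\tau_k\le\sigma<\tau_{k+1}$. Then $X_\sigma$ is a fibre $\cU_s$ for the
triple $(1,m_k,m_{k+1})$, and the stabilizer of $s$ acts by scaling $u$ and $w$.
There are at most two characters $\chi_i$, and they are independent. Hence two
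arcs through $s$ with the same orders differ by an element of $T(\cO)$, whose
reduction fixes $s$.

It therefore suffices to find a germ with the same orders as $\cX$. If there is
one singular point, take $\tau=\sigma$ and adjust $v(\eps)$. If there are two,
\eqref{ratio} takes each positive rational value for exactly one
$\tau\in(\tau_k,\tau_{k+1})$.
\end{proof}

The automorphisms of $\Pbb(1,1,4)$ preserve the ruling. Those that preserve the
chart have the form
\begin{equation}\label{aut}
(u,w)\longmapsto(r_1u+r_0,\ r_2w+h(u))
\end{equation}
with $\deg h\le4$.

\begin{lemma}\label{autos}
For $\tau>5$, the automorphisms of $X_\tau$ are the maps \eqref{aut} with
$\deg h\le6$, subject to $r_1^{m_{k+1}}=r_2^{m_{k-1}}$ if $\tau=\tau_k$.
\end{lemma}

\begin{proof}
Listing monomials of the appropriate weighted degrees gives
\[
H^0(H)=\langle1,u,u^2\rangle,\qquad
H^0(3H)=\langle1,u,\dots,u^7,w,uw\rangle .
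\]
It also shows that the curve at infinity is the fixed curve of $|H|$. So an
automorphism preserves the chart and both spaces. This forces the form
\eqref{aut}, with $\deg(uh)\le7$. For $\tau=\tau_k$, the function
$u^{m_{k+1}}/w^{m_{k-1}}$ equals $-1$ along the curve at infinity, which gives
the extra condition.

Conversely, these maps extend to $X_\tau$, because the weighted degree of $w$
exceeds six times that of $u$. In the case $\tau=\tau_k$, the resulting change
in the right side of \eqref{Yab} is absorbed into $y_2$.
\end{proof}

\subsection{The vector field of a degeneration}
We may assume that $\cX$ is defined over $\Cbb[[t]]$. Let $\theta=t\,d/dt$ act on
the coefficients of forms. As $\cR$ is finitely generated, there is a least
integer $\ell\ge0$ with $t^\ell\theta(\cR)\subset\cR$.

\begin{lemma}\label{field}
If $\ell=0$, the action of $\Gbb_m$ that scales $t$ and fixes $x,y,z$ extends to
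$\cX$. If $\ell>0$, then $t^\ell\theta$ induces a nonzero derivation $N$ of
$R(X)$, which is nilpotent in each degree and annihilates the equation of $nD$.
\end{lemma}

\begin{proof}
Let $L$ be the module of forms of degree $j$ with coefficients in $\Cbb[[t]]$.
Choose $M$ with $t^ML\subset\cR_j\subset t^{-M}L$.

The operator $\theta$ is diagonalizable on $t^{-M}L/t^ML$. So if $\ell=0$, then
$\cR_j$ is generated by elements $t^iG$ with $G$ constant. This is the first
assertion.

If $\ell>0$, then $N\ne0$ by minimality. For large $i$ we have
$(t^\ell\theta)^i\cR_j\subset t^{i\ell-M}L\subset t\cR_j$, so $N$ is nilpotent in
degree $j$. The equation of $nD$ is the reduction of some $t^eF^n$, and
$t^\ell\theta(t^eF^n)=et^\ell\cdot t^eF^n$ reduces to zero.
\end{proof}

We call $\cX$ {\em equivariant} if $\ell=0$. Otherwise $N$ generates a nontrivial
action of $\Gbb_a$ on $X$, which preserves each component of $D$.

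\subsection{Limits of types I$'$ and IV$'$}

\begin{prop}\label{equivariant}
Let $\cX$ be an equivariant degeneration to a singular Fibonacci surface. If the
limit of $\cC$ is not a star, then $\cX$ is given by a marker germ of type
I$\,'$ or IV$\,'$.
\end{prop}

\begin{proof}
Write $X=\cU_s$ as above, using the toric presentation for $\Pbb(1,1,4)$. The
stabilizer of $s$ is a maximal torus of $\Aut X$; for the nontoric surfaces this
follows from Lemma~\ref{autos}. After conjugation, $\Gbb_m$ acts through this
torus, with weights $-i,-j$ on $u,w$.

By Proposition~\ref{family}, $\cX$ comes from an equivariant arc. Its
coordinates are monomials in $t$, with exponents determined by $(i,j)$, and $T$
acts transitively on their coefficients. So $(i,j)$ determines $\cX$ up to
equivariant isomorphism. On the generic fibre such an isomorphism is an element
of $\PGL_3(\Cbb((t)))$ that is invariant under scaling $t$, hence constant. It
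therefore suffices to exhibit one equivariant degeneration with the given
weights.

Suppose that $X\not\cong\Pbb(1,1,4)$. Positivity of the orders gives $i>0$ and
$X=X_{j/i}$; in the toric case this is read off \eqref{orders}. The germ
$(1,t^iu,g(t^iu)+t^jw)$ with $g=y^2+y^5$ has these weights, and is of type
IV$'$.

For $X=\Pbb(1,1,4)$ we may exchange the two coordinates of weight one, and so
assume $i\ge0$. Then \eqref{orders} gives $j>2i$, and we take the same germ with
$g=y^2$. If $i>0$, it is of type IV$'$. If $i=0$, the limit is a star unless the
conic $xz=y^2$ is a component of $\cC$, and this is type~I$'$.
\end{proof}

\section{Limits of type V$'$}\label{typeV}

\subsection{Eccentric discs}
Let $\Gamma$ be a component of a limit $D$. It lies in the closure of some
component $\cC_1$ of $\cC$. Normalizing this closure gives a valuation $\xi$ of
$K(\cC_1)$ that extends $v$ and has center $\Gamma$. Its residue field is
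transcendental over $\Cbb$.

Such valuations are classified \cite[\S1.4 and Chapter~4]{Ber}. One of them is
the order along the special fibre of the constant family. The others are
{\em discs:} Gauss valuations in $U$ given by $s=s_0+s_1U$, where $s$ is a local
parameter at a point of the normalization of $\cC_1$, and $s_0,s_1\in\fm$,
$s_1\neq0$. Call a disc {\em eccentric} if $v(s_0)<v(s_1)$.

Choose coordinates adapted to the branch, and take for $s$ a root of $y$. After a
change of the parameter $t$, an eccentric disc becomes
\begin{equation}\label{disc}
y=t+t^{1+\beta}U,\qquad z=f(y),\qquad\beta>0 .
\end{equation}

\begin{lemma}\label{eccentric}
If $\xi$ is an eccentric disc, then $\cX$ is not equivariant. If $\cX$ is not
equivariant and $\xi$ is not an eccentric disc, then the vector field $N$
vanishes along $\Gamma$.
\end{lemma}

\begin{proof}
Let $g$ be a function on $\cX$ that is regular at the generic point of $\Gamma$.
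Then $t^\ell\theta g$ is regular there too. Since $\cC_1$ is defined over $\Cbb$,
the derivation $\theta$ commutes with restriction to $\cC_1$.

For an eccentric disc, $\theta U=-(\theta s_0+U\theta s_1)/s_1$ has negative
valuation. By the chain rule $\xi(\theta g)<0$ whenever $g$ is nonconstant on
$\Gamma$. Hence $\ell>0$.

Any other disc can be written $s=t^eU$, and then $\theta U=-eU$. For these discs
and for the constant family, $\theta$ preserves the valuation ring. So if
$\ell>0$, then $t^\ell\theta g$ vanishes on $\Gamma$ for all $g$.
\end{proof}

\begin{lemma}\label{degree}
Suppose that along some germ an eccentric disc has center $w=h(u)$, with $h$ a
polynomial. Then $\deg h\le5$ for a conic germ, and $\deg h\le7$ for a germ of
level $\tau>5$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{eccentric} and~\ref{field}, a nontrivial action of $\Gbb_a$
preserves this curve. For $\tau>5$ the action preserves the chart. On
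$\Pbb(1,1,4)$ we may assume $\deg h\ge5$. The curve then passes through the
vertex, in the direction $u=\infty$ only, so again the chart is preserved.

A nontrivial element of $\Gbb_a$ thus acts by $(u,w)\mapsto(u+r,w+h_1(u))$, with
$h(u+r)-h(u)=h_1(u)$. Necessarily $r\ne0$, so $\deg h\le1+\max(\deg h_1,0)$. We
have $\deg h_1\le4$ in the first case and $\deg h_1\le6$ in the second.
\end{proof}

\subsection{The normal frame of a disc}\label{frames}
Consider the disc \eqref{disc} with $f\ne0$, and put $\rho=t^\beta$. Introduce
projective coordinates $(1:U:Z)$ by
\[
y=t+t\rho U,\qquad z=f(t)+t\rho f'(t)U+\tfrac12t^2\rho^2f''(t)Z .
\]
The disc is the graph $Z=U^2+\sum_{j\ge3}a_j\rho^{j-2}U^j$. The coefficients in
the sum lie in $\fm$ and tend to $0$. A projective transformation congruent to
the identity modulo $\fm$ takes such a graph to another one.

The transformation $x\mapsto x-a_3\rho\,y-(a_4-a_3^2)\rho^2z$ of the new
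homogeneous coordinates removes the cubic and quartic terms:
\[
Z=U^2+\sum_{j\ge5}b_jU^j,\qquad b_5=(a_5-3a_3a_4+2a_3^3)\rho^3 .
\]
All the $b_j$ vanish exactly when the branch lies on a conic. In that case we
stop.

Otherwise, apply Lemma~\ref{degree} to the conic germ in these coordinates with
$v(\delta)=\min_jv(b_j)$. It gives $v(b_5)<v(b_j)$ for all $j\ge6$. Now apply
\[
(x,y,z)\mapsto(x+2ry+r^2z,\ y+rz,\ z),\qquad r=-b_6/b_5\in\fm .
\]
This preserves $xz-y^2$. Modulo $U^8$ it replaces $\sum b_jU^j$ by
$\sum b_jU^j(1-rU)^{4-j}$. We obtain
\begin{equation}\label{normalframe}
Z=U^2+b_5U^5+\Omega(U),\qquad
\Omega(U)=(b_7-b_6^2/b_5)\,U^7+O(U^8),
\end{equation}
with $v(\Omega)>v(b_5)$.

We call the final coordinates the {\em normal frame.} Undoing the scaling by
$\rho$ gives \eqref{halphen}, with $b_5=A\rho^3$ and $b_7-b_6^2/b_5=B\rho^5$. In
particular $\mu'+5\beta>\mu+3\beta$ for every $\beta>0$, so $\mu'\ge\mu\ge0$.

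\begin{prop}\label{Vforward}
For an admissible choice, \eqref{tube} defines the valuation of the germ
described in \S\ref{details}, with $\alpha$ the normal frame. The disc has
center $w=\eta u^7$, and the limit of $\cC$ is \eqref{Vlimit}.
\end{prop}

\begin{proof}
Assume first that the branch does not lie on a conic, so that $\eps^3=b_5$. We
claim that $\Omega/\delta$ is integral and reduces to $\eta U^7$. This is clear
if $v(\Omega)>\kappa$. Otherwise $v(\Omega)=(\sigma-2)v(\eps)$ with
$5<\sigma\le\tau$. Apply Lemma~\ref{degree} to the germ of level $\sigma$ with
the same frame and the same $\eps$. It shows that the dominant term of $\Omega$
is a multiple of $U^7$. Hence $v(\Omega)=\mu'+5\beta\ge\kappa$, and the claim
follows. For a conic, put $\eps=0$ and $\Omega=0$.

In the normal frame, \eqref{tube} describes a point $(1:u:Z)$ such that $u$
reduces to $U$, and $(Z-u^2-\eps^3u^5-\Omega(u))/\delta$ reduces to $\zeta W$. So
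the coordinates $u,w$ of the germ reduce to $U$ and $\eta U^7+\zeta W$. These are
algebraically independent, hence the two Gauss valuations coincide.

Near $p$, write $F(1,y,z)$ as a unit times $\prod_i(z-f_i(y))$. Under
\eqref{tube} the $i$-th factor becomes $(f-f_i)(y)+t^CW$. Every power of $y/t$
reduces to $1$. So the dominant term of this factor is a constant if
$f_i\not\equiv f$ modulo $y^C$. Otherwise it is $W+\gamma_C-\gamma_C^{(i)}$,
where $\gamma_C$ is the coefficient of $y^C$ in $f$. After a translation of $w$,
the product is \eqref{Vlimit}.
\end{proof}

\subsection{Characterization of type V$'$ germs}

\begin{prop}\label{Vconverse}
Let $\cX$ be a degeneration to a singular Fibonacci surface, and assume that it
is not equivariant. If the limit of $\cC$ is not a star, then $\cX$ is given by
a marker germ of type V$\,'$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a component of $D$ that is not a member of the ruling. If
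$N(u)=0$, then $N=h(u)\,\partial/\partial w$ with $h\ne0$, and this cannot
preserve $\Gamma$. So $N(u)$ is a nonzero function of $u$, and $N$ does not
vanish along $\Gamma$. By Lemma~\ref{eccentric}, $\Gamma$ is the center of an
eccentric disc $\xi$. Write it as in \eqref{disc}.

By Proposition~\ref{togerms}, $\cX$ is given by a germ \eqref{germ} of level
greater than $5$, or by a conic germ. In the latter case put $\eps=0$. Let
$(1:u:z_1)$ be the coordinates of the frame $\alpha$, and let
\[
Q=z_1-u^2-\eps^3u^5=\delta w .
\]
Since $u,w$ are regular at the generic point of $\Gamma$, we have
$\xi(Q)\ge v(\delta)>0$. So in the frame $\alpha$ the disc reduces to the conic
$z_1=u^2$. In particular the disc does not lie on a line, and $f\ne0$.

The disc also reduces to a conic in its normal frame. Scale the transition
matrix between the two frames to be integral with nonzero reduction. The
reduction maps one conic onto the other, so it is invertible. Hence $u$ reduces
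to a fractional linear function of $U$.

Put $\kappa=v(\delta)$. For rational $\kappa'\in(0,\kappa]$, substitute
\eqref{tube} with $C=\lambda_0+2\beta+\kappa'$ into $Q$. This displaces the
coordinate $Z$ of the disc by a unit times $t^{\kappa'}W$. The reduction of $Q$
vanishes simply along the conic. By Taylor's formula, $Q/t^{\kappa'}$ therefore
reduces to $h_1(U)W+h_0(U)$, with $h_0,h_1$ rational and $h_1\ne0$. It follows
that
\begin{itemize}
\item[$(*)$] for $0<\kappa'\le\kappa$, the valuation defined by \eqref{tube} is
the Gauss valuation in $u$ and $Q/t^{\kappa'}$.
\end{itemize}
For $\kappa'=\kappa$ this is the valuation of $\cX$. It remains to prove that
$\kappa$ is admissible. This holds if the branch lies on a conic or if
$\kappa\le\mu+3\beta$, so assume otherwise.

We compare the special fibres on the two sides of $(*)$. By
Proposition~\ref{Vforward}, the special fibre is $\Pbb(1,1,4)$ for
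$\kappa'\le\mu+3\beta$, and is $\Pbb(1,4,25)$ for slightly larger $\kappa'$. By
Proposition~\ref{standard}, it is $\Pbb(1,1,4)$ exactly when
$\kappa'\le3v(\eps)$. Hence $3v(\eps)=\mu+3\beta$. So the number $\tau$ in
\eqref{level} is the level of our germ, and $\tau<\tau_\infty$.

Finally, suppose that $\kappa>\mu'+5\beta$, and take $\kappa'=\mu'+5\beta$. This
value is admissible, has level greater than $5$, and has $\eta\ne0$. The center
of $\xi$ is then $w=\eta u^7$ in the coordinates of Proposition~\ref{Vforward}.
It is $w=0$ in the coordinates given by $(*)$, because $\xi(Q)>\kappa'$. By
Lemma~\ref{autos}, no automorphism takes one of these curves to the other. This
contradiction shows that $\kappa\le\mu'+5\beta$.
\end{proof}

Levels greater than $5$ are unique by Proposition~\ref{togerms}, so
Theorem~\ref{mainmain}(a) is proved.

\section{Stars}\label{stars}

\subsection{Stars on Fibonacci surfaces}
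Fix $\alpha$ and $\eps$, and write
\[
F\bigl(\alpha\cdot(1,u,u^2+\eps^3u^5+Z)\bigr)=\sum_jF_j(u)Z^j .
\]
The limit at level $\sigma$ consists of the dominant terms of those $F_jw^j$ for
which $v(F_j)+j(\sigma-2)v(\eps)$ is minimal.

Suppose that the limit at level $\tau$ is a star, so that the minimum is attained
only for $j=0$. Decrease $\sigma$ from $\tau$ until it is also attained for some
$j>0$, or until $\sigma=2$. If $G$ is the limit at that level, then $G(u,0)$ is
the dominant term of $F_0$. This is the equation of the star.

Conversely, let $G$ be as in Theorem~\ref{mainmain}(b). Up to scaling $u$ and
$w$, it is the dominant term along a germ of level $\sigma$. For $\sigma>2$ this
is Proposition~\ref{togerms}; for $\sigma=2$ it holds because automorphisms of
the plane can be absorbed into $\alpha$. Since $w\nmid G$, the minimum is
attained for $j=0$. So the same $\alpha$ and $\eps$ give the limit $G(u,0)$ at
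every level $\tau>\sigma$. A scaling of $u$ is induced by an automorphism of
$X_\tau$, and (b) follows.

\subsection{The ruling of the other surfaces}\label{others}
Let $2\le a<b<c$, and let $X=\cU_s$ with $s=(s_a,s_b,0)$. Lift the monomials
$M\in R(\Pbb)$ to $T$-eigensections $E_M$ on $\cU$. These form a basis of the
section ring of $\cU$ over $V$. Call the exponent $|M|$ of $x_c$ in $M$ the
{\em height} of $E_M$.

By \eqref{chi}, the one-parameter subgroup that scales $x_c$ has weights
$a,b,-c'$ on $s_a,s_b,s_c$. As $s_c=0$ on $X$, the difference
$E_ME_{M'}-E_{MM'}$ in $R(X)$ involves only heights smaller than $|MM'|$. So
height defines an increasing filtration of $R(X)$, with associated graded ring
$R(\Pbb)$. The part $R_0$ of height zero is a Veronese subring of
$\Cbb[x_a,x_b]$. It defines the ruling $\pi:X\dashrightarrow\Pbb(a^2,b^2)$. The
base locus is finite, since it is so on $\Pbb$.

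\begin{lemma}\label{allstars}
For every limit $D$ on $X$, the equation of $nD$ lies in $R_0$. In particular $D$
is a star.
\end{lemma}

\begin{proof}
Since $a\ge2$ and $a,b$ are coprime, no power of $x_a$ has the degree of $x_b$.
So the degree-preserving derivations of $R(\Pbb)$ are spanned by the
$x_i\,\partial/\partial x_i$, which preserve height, and the
$h(x_a,x_b)\,\partial/\partial x_c$, which lower it by one. A nonzero
degree-preserving derivation of $R(X)$ has a leading part with respect to height,
and this is a nonzero derivation of one of the two kinds.

Suppose that the degeneration is equivariant. Then $\Gbb_m$ preserves the
filtration. So it acts fibrewise on the Rees family, which is the pull-back of
$\cU$ along $r\mapsto(r^as_a,r^bs_b,0)$, and it acts on $\Pbb$ through $T$. If a
point of $\Pbb$ is smoothed in this family, its character $\chi_i$ has weight
zero, because $\Gbb_m$ fixes the base. If the point persists, $\chi_i$ has the
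same weight as at the corresponding point of $X$. That weight is the order
$e_i>0$. The point of index $c$ persists, so this contradicts \eqref{relation}.

Hence Lemma~\ref{field} gives a nilpotent derivation $N$. Its leading part is
nilpotent, so it equals $h\,\partial/\partial x_c$ with $h\ne0$. It annihilates
the leading part of the equation of $nD$, which therefore has height zero.
\end{proof}

\subsection{Descending the Markov tree}
Let $\Sigma\subset Y_{ab}$ be the curve $y_4=0$. We identify it with
$\Pbb(a^2,b^2)$ by $(y_1,y_2,y_3)=(x_a^c,x_b^c,x_ax_b)$.

\begin{lemma}\label{descent}
Let $\cX$ be a degeneration to $X$, with orders $e_a,e_b,e_c$ (zero at the
smoothed points) and limit $D$. There is a degeneration $\cX'$ to $Y_{ab}$, with
orders given by \eqref{step}, whose limit $D'$ does not contain $\Sigma$ and
satisfies $D=\pi^*(D'|_\Sigma)$. Conversely, every degeneration with these orders,
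and with special fibre identified with $Y_{ab}$, arises in this way.
\end{lemma}

\begin{proof}
Write $\cX$ as the pull-back of $\cU$ along an arc $(s_a(t),s_b(t),s_c(t))$. For
$r\in K$ with $0\le v(r)\le e_c/c'$, let $\cX_r$ be the pull-back along
\[
\bigl(r^as_a(t),\ r^bs_b(t),\ r^{-c'}s_c(t)\bigr).
\]
The torus action identifies the generic fibres of $\cX$ and $\cX_r$, and the basis
$E_M$ of $\cX_r$ corresponds to $r^{|M|}E_M$ on $\cX$. Put $\cX'=\cX_r$ for
$r=s_c(t)^{1/c'}$. Its arc passes through $(0,0,1)$, and it has the stated
orders. Conversely, given $\cX'$, apply the inverse operation with
$v(r)=e_c/c'$. The new arc is centered in the $T$-orbit of $s$, so its special
fibre is isomorphic to $X$.

Write $F^n=\sum f_ME_M$ on $\cX$. The limit along $\cX_r$ is given by the terms
for which $v(f_M)-|M|\,v(r)$ is minimal. For $0<v(r)<e_c/c'$ the special fibre is
$\Pbb$. So by Lemma~\ref{allstars}, for $0\le v(r)<e_c/c'$ the minimum is attained
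only in height zero. By continuity, these same terms still attain the minimum when
$v(r)=e_c/c'$.

The coordinate $s_c$ has negative weight, so in the family \eqref{axis} the
section $E_M$ is congruent to the monomial $M$ modulo $y_4$. Restricting the
equation of $nD'$ to $\Sigma$ therefore keeps exactly its terms of height zero.
These form the equation of $nD$ in $R_0$.
\end{proof}

We can now prove Theorem~\ref{mainmain}(c), by induction on $c$.

If $c'=1$, eliminating $y_4$ identifies $Y_{ab}$ with $\Pbb(1,a^2,b^2)$, with
chart $y_3=1$, $y_1=u$, $y_2=w$. Then $\Sigma$ is the hyperbola $uw=1$. The level
of $\cX'$ is determined by its orders through \eqref{ratio}. So
Lemma~\ref{descent} gives both assertions, with $\Theta=0$.

If $c'\ge2$, then $Y_{ab}$ is again a surface of the kind treated in
\S\ref{others}. It arises from the triple $a,c',b$, whose largest member is $b$,
by smoothing the point of index $c'$. By \eqref{axis}, with $c$ and $c'$
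exchanged, its ruling is $(y_1^{c'}:y_3^{a^2})$. On $\Sigma$ this pencil
restricts to
\[
\bigl(x_a^{a^2}\cdot x_a^{b^2}:x_a^{a^2}\cdot x_b^{a^2}\bigr).
\]
So it maps $\Sigma$ isomorphically to its base, and matches the special points.
Hence $D'|_\Sigma$ is the tuple defining the star $D'$, plus a multiple of the
point $x_a=0$. This multiple is proportional to $d$ and otherwise independent of
$\cC$. Both assertions now follow from Lemma~\ref{descent} and the induction
hypothesis, applied to degenerations with the orders \eqref{step}. This completes
the proof of Theorem~\ref{mainmain}.

\section{Boundaries of orbits of pairs}\label{boundary}

\begin{corol}\label{finite}
On each singular Manetti surface, $\cC$ has only finitely many limits that are not
stars, up to isomorphism.
\end{corol}

\begin{proof}
Fix the surface. The exponents that can occur in an equation of class $dH$ are
bounded. There are finitely many limits of type I$'$.

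In type IV$'$ there are finitely many monomial limits, and the other limits
involve finitely many values of $\lambda$. The degeneration is determined by
$\lambda$ and a branch that agrees with $g$ modulo $y^\lambda$. So the singular
points of the support of $\cC$ contribute finitely many limits. The other points
contribute curves $(w-\rho u^\lambda)^S$, with $\lambda$ an integer if $\rho\ne0$.
In that case the surface is toric, and $\rho$ can be scaled to $1$.

In type V$'$, if the $\gamma_C^{(i)}$ are all equal, the limit is isomorphic to
$w^S$ or $(w-u^7)^S$. Otherwise $p$ is a singular point of the support. The proof
of Proposition~\ref{Vconverse} needs only one coordinate system for each branch,
so there are finitely many choices of $f$ and $C$. If the level is some $\tau_k$,
then \eqref{level} determines $\beta$. If not, the surface is toric, and $\eta$
and $\zeta$ can be scaled independently.
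\end{proof}

Assume now that $\cC$ has finite stabilizer in $\PGL(3)$. Embed pairs $(X,D)$ in a
projective space by $|nH|$, with $n$ sufficiently divisible for the surface under
consideration. Let $Z$ be the closure of the orbit of $(\Pbb^2,\cC)$ in the space
of embedded pairs whose surface is a Manetti surface. By the valuative criterion,
the points of $Z$ are the limits of $\cC$ that are so embedded. The orbit of
$(X,D)$ has codimension $\dim\Aut(X,D)$ in $Z$. The open orbit is affine, so its
boundary has pure codimension one.

\begin{corol}\label{components}
Consider the components of the boundary whose general member lies on a singular
surface and is not a star. They are exactly the orbit closures of those limits
along marker germs that have a one-dimensional automorphism group. A limit of type
V$\,'$ has this property if and only if at least two of the following hold:
\begin{itemize}
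\item its level is one of the numbers $\tau_k$;
\item $\eta\ne0$;
\item the $\gamma_C^{(i)}$ are not all equal.
\end{itemize}
Here the level is the number \eqref{level}, and the first condition is deemed to
fail for a branch of a conic.
\end{corol}

\begin{proof}
A star on a singular Fibonacci surface is preserved by all the maps
$w\mapsto w+h(u)$, so its automorphism group has dimension at least five. The
first assertion now follows from Theorem~\ref{mainmain} and
Corollary~\ref{finite}.

For the second, suppose first that $\tau\ge5$. An automorphism of the pair then
preserves the chart, as in the proof of Lemma~\ref{degree}. By \eqref{aut}, the
unipotent automorphisms of the pair form a single $\Gbb_a$, which lifts the
translations of $u$. Modulo this group there remain the scalings $(r_1,r_2)$. Up
to finite index, the three conditions impose respectively
$r_1^{m_{k+1}}=r_2^{m_{k-1}}$, $r_2=r_1^7$ and $r_2=1$. Any two of these equations
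are independent.

In the remaining cases $\eta=0$ and at most one condition holds. All affine
transformations of $u$ then preserve the limit.
\end{proof}

For instance, the singular point in Example~\ref{twocubics} contributes a
component on every $X_{\tau_k}$. For a nonsingular curve of degree at least $3$,
Example~\ref{smooth} gives the complete list of the components in
Corollary~\ref{components}. There is one component on $\Pbb(1,1,4)$, with general
member $w=u^n$, for each order of contact $n\ge6$ occurring at a sextactic point.
There is also one on each $X_{\tau_k}$ with $k\ge3$, with general member $w=u^7$.

\section{Appendix: the Fibonacci degenerations}\label{appendix}

We prove Proposition~\ref{standard}. In substance it is contained in
\cite[\S6]{LXZ}; see also \cite{DHK,CFK}. The curves $D_k$ below are the
Fibonacci cuspidal curves used in those papers. The divisibility argument is the
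usual one for the Laurent phenomenon.

Let $E=xyz-y^3-z^3$. The branches of this cubic at $(1:0:0)$ are $z=\gamma(y)$ and
$y=\gamma(z)$, with $\gamma(y)=y^2+y^5+O(y^8)$. In the formal coordinates
$\tilde u=y-\gamma(z)$, $\tilde w=z-\gamma(y)$, we have
$E=\tilde u\tilde w(1+\cdots)$.

\begin{lemma}\label{cusps}
For each $k\ge0$ there is a form $D_k$ of degree $m_k$ whose Newton polygon in
$\tilde u,\tilde w$ has a single side, with side polynomial
$\tilde u^{m_{k+1}}+\tilde w^{m_{k-1}}$.
\end{lemma}

\begin{proof}
Put $D_{-1}=xy-z^2$, $D_0=y$, $D_1=z$. These satisfy the case $k=0$ of
\[
D_{k-1}D_{k+1}=D_k^3+E^{m_k},
\]
and we use this relation to define the later $D_k$. Suppose that $D_j$ is a
polynomial for $j\le k+1$. The relations show that $E$ divides none of these, and
hence that $D_{k-1}$ and $D_k$ are coprime. For $k\ge1$ we have, modulo $D_k$,
\[
D_{k-1}^3\bigl(D_{k+1}^3+E^{m_{k+1}}\bigr)\equiv E^{3m_k}-E^{m_{k-1}+m_{k+1}}=0 .
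\]
So $D_{k+2}$ is a polynomial. For $k=0$ we find directly $D_2=xz-y^2$.

The assertion on polygons holds for $D_0$ and $D_1$. Assume it for $D_{k-1}$ and
$D_k$. Since $m_k^2<m_{k-1}m_{k+1}$, the point $(m_k,m_k)$ lies below the polygon
of $D_k^3$. So the polygon of $D_k^3+E^{m_k}$ has vertices $(3m_{k+1},0)$,
$(m_k,m_k)$ and $(0,3m_{k-1})$, each with coefficient $1$. Its sides are the
primitive vectors $(-m_{k+2},m_k)$ and $(-m_k,m_{k-2})$. The second is the side of
$D_{k-1}$, so the first is the only side of $D_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{standard}]
Changing $\alpha$ and the parameter, we may assume that the germ is $y=tu$,
$z=y^2+y^5+t^\tau w$. As $2\le\tau<8$, the leading terms of $\tilde u$ and
$\tilde w$ are $tu$ and $t^\tau w$. So the dominant term of a form with constant
coefficients is its initial form in $\tilde u,\tilde w$ for the weights
$(1,\tau)$. Let $J_\tau$ be the graded ring spanned by these initial forms, in
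sufficiently divisible degrees. It is the reduction of the ring of forms of
nonnegative valuation. By Nakayama's lemma it suffices to prove
$J_\tau=R(X_\tau)$.

First let $\tau\in(\tau_k,\tau_{k+1})$ be irrational. The exponents of the initial
monomials of forms of degree $j$ make up a set $\Lambda_j$ of $\binom{j+2}2$
points. The forms $x,y,E$ give $1,u,uw$, so the graded semigroup
$\bigsqcup\Lambda_j$ generates $\mathbb Z^3$. By the volume theorem for
Newton--Okounkov bodies \cite{KK}, the closed convex hull of $\bigcup\Lambda_j/j$
has area $\lim|\Lambda_j|/j^2=1/2$. The forms $x,D_k,D_{k+1}$ show that this hull
contains the triangle $\Delta$ with vertices
\[
(0,0),\qquad(m_{k+1}/m_k,0),\qquad(0,m_k/m_{k+1}).
\]
This triangle also has area $1/2$, so $\Lambda_j\subset j\Delta$. If $m_km_{k+1}$
divides $j$, the Markov equation shows that $j\Delta$ has $3j$ boundary lattice
points. By Pick's formula it has $\binom{j+2}2$ lattice points in all, so
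$\Lambda_j=j\Delta\cap\mathbb Z^2$.

Next let $\tau\in(\tau_k,\tau_{k+1})$ be rational. The two extreme monomials of an
initial form are initial monomials for nearby irrational weights. So the initial
form is supported in $j\Delta$. By dimension, $J_\tau$ is the toric ring of
$\Delta$, which is $R(X_\tau)$.

Finally let $\tau=\tau_k$. Taking terms of lowest degree in $w$ degenerates
$J_\tau$ to the toric ring of $\Delta$. Hence $J_\tau$ is finitely generated and
normal. Moreover $\Proj J_\tau$ is finite over $\Pbb(1,m_k,m_{k+1})$, via the
initial forms
\[
1,\qquad u^{m_{k+1}}+w^{m_{k-1}},\qquad w^{m_k}
\]
of $x,D_k,D_{k+1}$. On the normal surface $X_{\tau_k}$ these are the sections
$y_1^{m_k},y_2,y_4^{m_k}$, which have no common zero. So $\Proj J_\tau$ and
$X_{\tau_k}$ are both the normalization of $\Pbb(1,m_k,m_{k+1})$ in the field
$\Cbb(u,w)$, with the same polarization.
\end{proof}

\end{document}
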